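\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\nat}{\mathrm{nat}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{corol}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{hyp}{Hypothesis}
\newtheorem{definition}{Definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{On irreducible restrictions of spin modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
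\subjclass[2020]{Primary 20G05; Secondary 20G07, 52B15}

\begin{abstract}
Let $G$ be a spin group over an algebraically closed field of characteristic $p\geqs 0$ and let $V$ be a spin module for $G$. The classification of irreducible triples for classical groups by Burness, Marion and Testerman leaves one case open: which positive-dimensional subgroups $H$ normalizing an orthogonal decomposition of the natural module are irreducible on $V$? We determine, in every characteristic, exactly which connected groups occur as $H^0$. For each of them we give a necessary and sufficient condition for irreducibility in terms of the finite group $H/H^0$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G$ be a simple algebraic group over an algebraically closed field $K$ of characteristic $p\geqs0$. An \emph{irreducible triple} $(G,H,V)$ consists of $G$, a closed positive-dimensional subgroup $H$ and a nontrivial irreducible $KG$-module $V$ that remains irreducible for $H$. The triples with $H$ connected were found by Dynkin \cite{Dynkin} for $p=0$, and by Seitz \cite{Seitz} and Testerman \cite{Test} in general, with a correction in \cite{CT}. For disconnected $H$, Ghandour \cite{Gh} dealt with the exceptional groups. For classical groups, Ford \cite{Ford} studied the case where $H^0$ is simple with restricted composition factors on $V$, and maximal subgroups are treated in \cite{BGMT,BGT}. See \cite{BT} for a survey.

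Burness, Marion and Testerman \cite[Theorem 1]{BMT} considered the non-maximal subgroups of classical groups, with $V$ restricted, tensor indecomposable and not a twist of the natural module. They showed that a triple with $V|_{H^0}$ reducible either belongs to a short table, or else $V$ is a spin module and $H$ normalizes an orthogonal decomposition of the natural module. Their theorem gives no further information in the second case. They do show, for $p\ne2$, that the full stabilizer of a decomposition into summands of dimension at least $3$ is irreducible \cite[Proposition 7.4]{BMT}, and they defer the general analysis. We are not aware of a later treatment, and this case is the subject of the present paper.

\begin{hyp}\label{hyp}
The group $G$ is simply connected of type $B_n$ ($n\geqs3$) or $D_n$ ($n\geqs5$), $W$ is the irreducible $KG$-module of highest weight $\lambda_1$, $V$ is a spin module (a half-spin module if $G=D_n$), and $H$ is a closed positive-dimensional subgroup of $G$. If $(G,p)=(D_n,2)$, then $H$ stabilizes no non-singular $1$-space of $W$.
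\end{hyp}

\begin{remark}
This covers the whole of \cite[Theorem 1(b)]{BMT}. If $p=2$, then type $C_n$ is equivalent to type $B_n$ via a bijective isogeny. A subgroup of $D_n$ that stabilizes a non-singular $1$-space when $p=2$ lies in $B_{n-1}$, which acts on $V$ as on its own spin module. The spin modules for $D_4$ are twists of the natural module, and they are excluded in \cite{BMT} too.
\end{remark}

The space $W$ is orthogonal, except that it is symplectic of dimension $2n$ if $(G,p)=(B_n,2)$. We write $I(W)$ for its isometry group and $\overline{X}$ for the image in $I(W)$ of a subgroup $X$ of $G$.

For a reductive group $Y$, let $L(\nu)$ be the irreducible module of highest weight $\nu$, with fundamental weights $\om_i$ labelled as in Bourbaki. We write $M^{[i]}$ for the twist of $M$ by the $i$-th power of the Frobenius morphism, or of the exceptional graph morphism if $(Y,p)=(B_2,2)$. Only $i=0$ is allowed if $p=0$. The module $\nat$ has dimension $2k$ for $D_k$, where $D_1=\SO_2$ and $D_2=A_1^2$. For $B_k$ it is the irreducible module of dimension $2k+1-\delta_{p,2}$ whose highest weight is a short root.

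\begin{definition}
A \emph{block} is a pair $(Y,U)$ listed in Table \ref{t:gen} or \ref{t:exc}. A connected subgroup $X$ of $G$ \emph{has blocks} $(Y_1,U_1),\dots,(Y_s,U_s)$ if
$$W=W_0\perp U_1\perp\dots\perp U_s\quad\text{and}\quad \overline{X}=\overline{Y}_1\times\dots\times\overline{Y}_s,$$
where $\overline{Y}_j$ is the image of $Y_j$ in $I(U_j)$, acting trivially on $U_j^\perp$.
\end{definition}

\begin{table}[ht]
\small
$$\begin{array}{llll}\hline
 & Y & U & \text{Conditions}\\ \hline
\text{G1} & D_k,\ k\geqs1 & \nat & \\
\text{G2} & B_k,\ k\geqs2 & \nat^{[i_1]}\perp\dots\perp\nat^{[i_m]} & m\geqs1,\ (G,p)\ne(D_n,2)\\
\text{G3} & A_1 & L(a_1)^{[i_1]}\perp\dots\perp L(a_m)^{[i_m]} & m\geqs1,\ (G,p)\ne(D_n,2)\\
\text{G4} & A_1^2 & L(b,b)^{[i_0]}\perp\bigoplus_{j=1}^m\big(L(a_j,0)\perp L(0,a_j)\big)^{[i_j]} & m\geqs0,\ (G,p)\ne(D_n,2)\\
\text{G5} & A_2 & L(\om_1+\om_2) & p\ne3,\ (G,p)\ne(B_n,2)\\ \hline
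\end{array}$$
\caption{The generic blocks. In each row the $i_j$ are distinct, $a_j\in\{2,4\}$ and $b\in\{1,2\}$, with $a_j=2$ and $b=1$ if $p\in\{2,3\}$.}\label{t:gen}
\end{table}

\begin{table}[ht]
\small
$$\begin{array}{lllcl}\hline
 & Y & U & \dim U & \text{Conditions}\\ \hline
\text{E1} & D_k,\ k\geqs2 & \nat\perp\nat^{[i]} & 4k & i\geqs1,\ p>0\\
\text{E2} & A_2 & L(\om_1+\om_2)\perp L(\om_1+\om_2)^{[i]} & 16 & i\geqs1,\ p\geqs5\\
\text{E3} & B_2 & L(2\om_2) & 10 & p\ne2,5\\
\text{E4} & B_2 & L(2\om_1) & 14 & p\ne2,3,5,7\\
\text{E5} & G_2 & L(\om_2) & 14 & p\ne3,7\\
\text{E6} & C_3 & L(\om_2) & 14 & p\ne3,7\\
\text{E7} & F_4 & L(\om_4) & 26 & p\ne3,7,13\\
\text{E8} & A_3 & L(\om_1+\om_3) & 14 & p=2\\
\text{E9} & C_4 \text{ or } D_4 & L(\om_2) & 26 & p=2\\ \hline
\end{array}$$
\caption{The exceptional blocks}\label{t:exc}
\end{table}

\begin{theorem}\label{t:main}
Let $G$ be as in Hypothesis \ref{hyp} and let $X\ne1$ be a closed connected subgroup. There is a subgroup $H$ as in Hypothesis \ref{hyp}, with $H^0=X$, that is irreducible on some spin module if and only if one of the following holds:
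\begin{itemize}
\item[(a)] $X$ has blocks from Table \ref{t:gen}, at most one of which is of type {\rm G5} if $p=2$. The number of blocks and the dimension of $W_0$ are arbitrary.
\item[(b)] $G=D_n$, $W_0=0$ and $X$ has either one block, or two identical blocks, from Table \ref{t:exc}. If there are two blocks and $p=2$, then they are of type {\rm E1}.
\item[(c)] $G=D_8$, and either $X=B_4$ $(p\ne3)$ and $W=L(\om_4)$, or $X=C_2^2$ $(p\ne5)$ or $C_1^4$ $(p\ne3)$ and $W$ is the tensor product of the natural modules for the factors.
\end{itemize}
\end{theorem}

Our second result decides which subgroups with a given identity component are irreducible. Fix a Borel subgroup $B$ of $H^0$ and a maximal torus $T\leqs B$. Put $N=N_H(T)\cap N_H(B)$, so $N/T\cong H/H^0$. Let $W^T$ be the zero weight space of $W$, and let $\Omega$ be the set of highest weights of the composition factors of $V|_{H^0}$.

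The set $\Omega$ is easily described. In (a) and (b), let $d$ be the number of summands displayed in the blocks that are twists of a natural $D_k$-module (including $L(1,1)$) or of $L(2,2)$. Each of them has two orientations, interchanged by a graph automorphism. Then $\Omega$ is the cube $\{\pm\}^d$ of all orientations, or the half of it with a given product if $G=D_n$ and $W^T=0$. In (c) we take $V$ to be the unique half-spin module on which $N_G(H^0)$ is irreducible, and $\Omega$ corresponds to the set of simple factors of $H^0$.

\begin{theorem}\label{t:crit}
Assume Hypothesis \ref{hyp}, with $H^0$ as in (a), (b) or (c) of Theorem \ref{t:main}, and let $\lambda\in\Omega$. Then $V|_H$ is irreducible if and only if both of the following hold:
\begin{itemize}
\item[(i)] $H/H^0$ is transitive on $\Omega$.
\item[(ii)] Either $W^T=0$, or the finite group $A$ induced on $W^T$ by the stabilizer $N_\lambda$ acts (projectively) irreducibly on the weight space $V_\lambda$, which is a spin module for $W^T$.
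\end{itemize}
\end{theorem}

\begin{corol}
Assume Hypothesis \ref{hyp}, with $p=0$ and $V|_H$ irreducible. Then either $G=D_n$ with $n\in\{5,7,8,10,13,14,26\}$, or $\overline{H}{}^0$ is a direct product of groups
$$\SO_m,\qquad A_1<\SO_5,\qquad A_2<\SO_8,\qquad A_1^2<\SO_9$$
acting on pairwise orthogonal subspaces, the last three irreducibly. Every such product occurs.
\end{corol}

\begin{remark}
We make some comments on these statements.
\begin{itemize}
\item[(i)] If $p=2$ and $H^0$ fixes no nonzero vector of $W$, then condition (ii) is automatic, so irreducibility is equivalent to transitivity on $\Omega$.
\item[(ii)] In general, condition (ii) is the irreducibility problem for a \emph{finite} subgroup of a smaller spin group, and we do not classify such subgroups. No result on positive-dimensional subgroups can avoid this condition. Indeed, if $p\ne2$ and $F<B_l$ is finite, then $FB_k<D_{k+l+1}$ is irreducible on a half-spin module if and only if $F$ is irreducible on the spin module for $B_l$.
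\item[(iii)] If $H^0$ is a maximal torus of $B_n$, then condition (i) allows every vertex-transitive group of symmetries of the $n$-cube. The corresponding condition in line (i) of \cite[Table 1]{BMT} should be transitivity on $\ell$-subsets, rather than $\ell$-transitivity. For example, the Frobenius group of order $21$ gives a subgroup of $\mathrm{SL}_7$ that is irreducible on $\Lambda^2(K^7)$. We do not use that line.
\item[(iv)] The examples in (c), and those on which $H^0$ is already irreducible (such as the single blocks E3--E9), are known from \cite{Seitz,BGT,BMT}. The main content of Theorem \ref{t:main} is that the list is complete.
\end{itemize}
\end{remark}

Let us outline the proof. The weight polytope of a spin module is a zonotope, and Clifford's theorem forces it to be vertex-transitive. By an argument of Winter \cite{Winter}, the weights of $W$ then lie along the lines of a root system. Smith's theorem, applied to faces of dimension one and two, leaves a short list of summands for $W|_{H^0}$ (Section \ref{s:unif}). The action of $N$ on $W^T$ shows how these can be combined (Section \ref{s:one}). Half-spin modules with $W^T=0$ need a separate argument (Section \ref{s:two}), and this is the only place where earlier classifications of triples are used to restrict $H^0$. Theorem \ref{t:crit} and the existence statements are proved in Section \ref{s:exist}.

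The use of reduced spin characters and their extreme weights follows Panyushev \cite{Pan}, who classified the orthogonal modules with irreducible reduced spin character when $p=0$. The use of Smith's theorem in this subject goes back to Seitz \cite{Seitz}.

\section{Preliminaries}\label{s:prel}

\subsection{Notation and standard results}

A \emph{space} is a quadratic space with non-degenerate bilinear form or, if $p=2$, the symplectic space obtained from an odd-dimensional quadratic space by factoring out its non-singular $1$-dimensional radical. In the latter case \emph{singular} means isotropic. For a space $W$, let $\Spin(W)$ be the spin group of the underlying quadratic space and let $S(W)$ be its spin module. If $W$ is orthogonal of even dimension, then $S(W)$ is the sum of the half-spin modules $S^\pm(W)$. We write $\SO(W)=\mathrm{O}(W)^0$. The letter $q$ denotes a power of $p$, with $q=1$ if $p=0$.

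Let $X$ be a connected reductive group with maximal torus $T$, root system $\Phi$ and Weyl group $\WW$. We give $E=X^*(T)\otimes\mathbb{R}$ a $\WW$-invariant inner product. We pass to a finite central cover of $X$ whenever this is needed for $X$ to act on a spin module. The \emph{highest weights} of a module are those of its composition factors. We will use the following facts.

\begin{itemize}
\item[(F1)] The weights of $L(\lambda)$ lie in the convex hull of $\WW\lambda$, and a dominant weight strictly below $\lambda$ is shorter than $\lambda$. Hence a module whose highest weights all have the same length is semisimple \cite[II.2.12, II.2.14]{Jantzen}.
\item[(F2)] (Smith \cite{Smith}.) Let $f\in E^*$. The sum of the weight spaces of $L(\lambda)$ on which $f$ is maximal is irreducible for the Levi subgroup with roots $\Phi\cap\ker f$, and its highest weight lies in $\WW\lambda$.
\item[(F3)] A tensor product of distinct Frobenius twists of restricted irreducible modules is irreducible. So is a product of distinct twists $L(\om_2)^{[i]}$ for $B_2$ when $p=2$ \cite{St}. For a simply laced simple group, the tensor product of two nontrivial restricted irreducible modules is reducible \cite[(1.6)]{Seitz}.
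\end{itemize}

\subsection{Spin characters}

Let $X\to\Spin(W)$ be a morphism and let $\pm\mu_1,\dots,\pm\mu_m$ be the nonzero weights of $W$, with multiplicities. Set
$$\chi_W=\prod_{i=1}^m(e^{\mu_i/2}+e^{-\mu_i/2}),\qquad Z_W=\sum_{i=1}^m[-\mu_i/2,\mu_i/2].$$
Then $\ch S(W)=2^{\lfloor z/2\rfloor}\chi_W$, where $z=\dim W^T$, and the zonotope $Z_W$ is the convex hull of the weights of $S(W)$. If $z>0$, then the two half-spin modules (when they exist) have the same character.

The vertices of $Z_W$ correspond to the chambers cut out by the hyperplanes $\mu_i^\perp$, and they have coefficient $1$ in $\chi_W$. The chamber containing $x$ gives a vertex and a maximal totally singular subspace of $(W^T)^\perp$:
$$\lambda=\tfrac12\sum_{(\mu,x)>0}\mu,\qquad W(\lambda)=\bigoplus_{(\mu,x)>0}W_\mu .$$

\begin{lem}\label{l:her}
Suppose that the highest weights of $S(W)$ all have the same length. Let $U$ and $U'$ be orthogonal non-degenerate submodules of $W$.
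\begin{itemize}
\item[(i)] $\chi_U=\sum_\nu\ch L(\nu)$, summed over the dominant vertices $\nu$ of $Z_U$.
\item[(ii)] $L(\nu)\otimes L(\nu')$ is irreducible for all dominant vertices $\nu$ of $Z_U$ and $\nu'$ of $Z_{U'}$.
\end{itemize}
\end{lem}

\begin{proof}
The highest weights of $S(W)$ are weights of maximal length, so they are vertices of $Z_W$. Write $W=U\perp U'\perp U''$ and take composition factors $L(\nu)$, $L(\nu')$, $L(\nu'')$ of the three spin modules. Since $\chi_W=\chi_U\chi_{U'}\chi_{U''}$, every composition factor of their tensor product occurs in $S(W)$. Exactly one has highest weight $\nu+\nu'+\nu''$, and any other would have a shorter highest weight. So the product is irreducible. Moreover, $\nu+\nu'+\nu''$ is a vertex of $Z_U+Z_{U'}+Z_{U''}$, so $\nu$ is a vertex of $Z_U$. Conversely, by (F1), a dominant vertex of $Z_U$ is the highest weight of any composition factor in which it occurs. It has coefficient $1$ in $\chi_U$, and both parts follow.
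\end{proof}

\subsection{Irreducible triples}

Here we assume Hypothesis \ref{hyp}, put $X=H^0$, and define $B,T,N,\Omega$ as in the introduction. Note that $H=XN$.

\begin{lem}\label{l:ss}
If $V|_H$ is irreducible, then $X$ is reductive, $W|_X$ is semisimple and $N$ is transitive on $\Omega$.
\end{lem}

\begin{proof}
The group $H$ normalizes no nontrivial connected unipotent subgroup of $G$. So $X$ is reductive and $H$ stabilizes no nonzero totally singular subspace of $W$. An irreducible $H$-submodule of $W$ is therefore non-degenerate, or else a non-singular $1$-space with $(G,p)=(D_n,2)$. The latter is excluded, so $W|_H$ is semisimple. Now apply Clifford's theorem to $W$ and $V$.
\end{proof}

\begin{lem}\label{l:crit}
Suppose that $G=B_n$ or $W^T\ne0$, that $X$ is reductive, and that the elements of $\Omega$ have equal length. Then $\Omega$ is the set of dominant vertices of $Z_W$, and the conclusion of Theorem \ref{t:crit} holds.
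\end{lem}

\begin{proof}
The character of $V$ is a multiple of $\chi_W$, so Lemma \ref{l:her} gives the first claim. By (F1), $V|_X$ is semisimple and the fixed space of $R_u(B)$ is $\bigoplus_{\lambda\in\Omega}V_\lambda$. The $H$-submodules of $V$ correspond to the $N$-submodules of this space. Thus $V|_H$ is irreducible if and only if $N$ is transitive on $\Omega$ and $N_\lambda$ is irreducible on $V_\lambda$.

Now $V_\lambda$ is the fixed space of the unipotent radical of the stabilizer of $W(\lambda)$ in $G$. The group $N_\lambda$ lies in the Levi subgroup stabilizing $W(\lambda)$ and $W(-\lambda)$, whose image in $I(W)$ is $\GL(W(\lambda))\times I(W^T)^0$. The first factor acts on $V_\lambda$ by scalars and the second as on a spin module.
\end{proof}

\begin{lem}\label{l:sing}
Suppose that $V|_H$ is irreducible and $N$ stabilizes a totally singular subspace $F\ne0$ of $W^T$. Then $G=D_n$ and $\dim W^T=2\dim F\leqs4$.
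\end{lem}

\begin{proof}
We may choose the inner product to be $N$-invariant, so Lemma \ref{l:crit} applies. The group $A$ is irreducible on $V_\lambda$ and normalizes the unipotent radical of the stabilizer of $F$ in $\Spin(W^T)$. So this radical acts trivially on $V_\lambda$. This happens only if $I(W^T)^0=\SO_2$, or if $I(W^T)^0=\SO_4$ and $\dim F=2$.
\end{proof}

\begin{lem}\label{l:or}
Suppose that $V|_H$ is irreducible and $W$ is orthogonal. Let $U\ne0$ be a non-degenerate subspace of even dimension whose distinct $H$-images $U_1,\dots,U_k$ are pairwise orthogonal. If the stabilizer $H_U$ acts on $U$ inside $\SO(U)$, then $W=U_1\perp\dots\perp U_k$ and $k\leqs2$.
\end{lem}

\begin{proof}
By assumption, we can label the modules $S^\pm(U_i)$ so that $H$ preserves the signs. The restriction of $V$ to $\prod_i\Spin(U_i)$ is a direct sum of modules $\bigotimes_iS^{\ep_i}(U_i)$. Every sign vector $\ep$ occurs if $\sum U_i\ne W$. Otherwise, those with a prescribed product occur. By Clifford's theorem, all the vectors that occur have the same number of minus signs. The result follows.
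\end{proof}

We need the following part of the earlier classifications. It is contained in \cite[Theorem 1]{Seitz} when $V|_X$ is irreducible (the corrections in \cite{CT} do not affect it). Otherwise it is contained in the main theorems of \cite{BGMT,BGT,BMT}.

\begin{thm}\label{t:prim}
Let $G=D_n$ with $n\geqs5$. Suppose that $H\ne G$ is irreducible on $V$, that $W^T=0$, and that $H$ normalizes no orthogonal decomposition of $W$ with at least two summands. Then $X$ is as in Theorem \ref{t:main}(c). Conversely, for $X=B_4$, $C_2^2$, $C_1^4$ as in (c), the group $N_G(X)$ is irreducible on exactly one half-spin module. Its restriction to $X$ is a direct sum of $1$, $2$, $4$ non-isomorphic irreducible modules, respectively.
\end{thm}

\section{Uniform modules}\label{s:unif}

In this section $W$ is any space, $X$ is a connected reductive group and $X\to\Spin(W)$ has finite kernel.

\begin{defn}
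We say that $W$ is \emph{uniform} if $W|_X$ is semisimple and there is a finite group $\Gamma$, with $\WW\leqs\Gamma\leqs\GL(X^*(T)\otimes\mathbb{Q})$, that preserves $\Phi$ and the character of $W$, and has a single orbit containing all the highest weights of $S(W)$.
\end{defn}

Assume that $W$ is uniform, and choose the inner product to be rational and $\Gamma$-invariant. Then Lemma \ref{l:her} applies, and $\Gamma$ is transitive on the vertices of $Z_W$. Let $\Psi$ be the set of lines spanned by nonzero weights of $W$. A \emph{root line} is a line spanned by a root of $X$. Let $\Psi'$ be the set of lines in $\Psi$ that are not root lines. For a line $\ell$, let $s_\ell$ be the reflection in $\ell^\perp$.

\subsection{The weights}

The next proof is Winter's argument \cite{Winter}, extended to cover invariant subsets.

\begin{lem}\label{l:refl}
Every $\Gamma$-invariant subset of $\Psi$ is invariant under $s_\ell$ for all $\ell\in\Psi$.
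\end{lem}

\begin{proof}
Let $c:\Psi\to\mathbb{R}_{>0}$ be $\Gamma$-invariant. Form the Minkowski sum of the centred segments of length $c(\ell)$ in the lines $\ell\in\Psi$. Its vertices correspond to the same chambers as those of $Z_W$, so they form one $\Gamma$-orbit and lie on a sphere. Let $P$ be a plane spanned by two lines of $\Psi$. The sum of the segments in $P$ is a translate of a face, so it is a polygon inscribed in a circle.

For $c=1$ this polygon is equilateral, and hence regular. So the lines of $\Psi$ in $P$ are equally spaced, and they are permuted by their reflections. For general $c$ the polygon is therefore equiangular as well as inscribed, so alternate sides are equal. This says that $c(s_\ell\ell')=c(\ell')$ for lines $\ell,\ell'\in\Psi$ in $P$. Now take $c=2$ on the given subset and $c=1$ elsewhere.
\end{proof}

\begin{lem}\label{l:line}
\begin{itemize}
\item[(i)] If a subspace $P$ of $E$ contains no root, then the $\mu_i$ lying in $P$ are linearly independent.
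\item[(ii)] Every nonzero weight of $W$ has multiplicity $1$. A nonzero weight on the line of a root $\alpha$ is $\pm q\alpha$, or $\pm2q\alpha$ with $p\ne2,3$.
\end{itemize}
\end{lem}

\begin{proof}
For any subspace $P$, let $\chi_P$ be the product of the factors of $\chi_W$ with $\mu_i\in P$. Choose $f\in E^*$ vanishing on $P$, but on no root or weight of $W$ outside $P$. The terms of $\chi_W$ on which $f$ is maximal form a translate of $\chi_P$. By Lemma \ref{l:her}(i) and (F2), this translate is a sum of irreducible characters of the Levi subgroup with roots $\Phi\cap P$, whose highest weights are vertices of $Z_W$.

In (i) the Levi subgroup is $T$, so every term is a vertex. Hence every choice of signs for the $\mu_i\in P$ is realized by a chamber, and these $\mu_i$ are independent.

Now let $P=\mathbb{R}\alpha$ contain the nonzero weights $\pm a_1\alpha,\dots,\pm a_h\alpha$, with $a_i>0$. The face has two vertices, which are interchanged by $s_\alpha$ and have multiplicity $1$. So $\prod_i(x^{a_i}+x^{-a_i})$ is the character of an irreducible $\mathrm{SL}_2$-module $\bigotimes_jL(b_j)^{[j]}$, with each $b_j$ restricted. Comparing dimensions gives $b_j+1=2^{k_j}$, and
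$$\ch L(2^k-1)=\prod_{0\leqs i<k}(x^{2^i}+x^{-2^i}).$$
A product $\prod_i(1+y^{a_i})$ determines the multiset of the $a_i$, as one sees by repeatedly removing the factor with least exponent. Therefore the $a_i$ are the numbers $2^ip^j$ with $i<k_j$ (read $p^0=1$ if $p=0$). These are distinct, since $2^{k_j}\leqs p$ when $p>0$. With (i), this proves the claim on multiplicities.

It remains to show that $k_j\leqs2$, since $k_j=2$ forces $p\ne2,3$. Suppose $k_j\geqs3$. The weight spaces of $W$ on $P$ form an $\mathrm{SL}_2$-module, and $4p^j\alpha$ is a weight of one of its composition factors $L(2^{i+1})^{[j']}$, where $2^{i+1}$ is restricted. It follows that $j'=j$ and that $3p^j\alpha$ is a weight of $W$. But $3p^j$ is not among the $a_i$.
\end{proof}

Let $R$ be generated by $\WW$ and the $s_\ell$ with $\ell\in\Psi$. It permutes $\Psi$, which spans $E$, so it is a finite rational reflection group, that is, a Weyl group. It is normalized by $\Gamma$, and it preserves $\Psi'$ by Lemma \ref{l:refl}.

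Let $E=E_1\perp\dots\perp E_s$ be the decomposition into irreducible components for $R$. Every root, and every weight of $W$, lies in some $E_j$. Correspondingly, $X$ is a commuting product $Y_1\cdots Y_s$, and exactly one $Y_j$ acts nontrivially on any given nontrivial irreducible submodule of $W$. We call the $Y_j$ the \emph{components} of $X$.

Write $Z_W=Z_1\times\dots\times Z_s$ with $Z_j\subset E_j$. We claim that the stabilizer $\Gamma_j$ of $E_j$ is transitive on the vertices of $Z_j$. Extend two such vertices $v,v'$ to vertices of $Z_W$ that agree in all other positions. These two tuples are $\Gamma$-conjugate, so they have equally many entries in $\Gamma v$. Thus $v'\in\Gamma v$, which proves the claim.

\begin{lem}\label{l:comp}
Each component $Y=Y_j$ satisfies one of the following:
\begin{itemize}
\item[(A)] $Y$ is simple and no line of $\Psi'$ lies in $E_j$.
\item[(B)] $Y=D_r$ with $r\geqs1$ and roots $\pm e_i\pm e_k$, and the weights on the lines of $\Psi'$ in $E_j$ are $\pm ce_1,\dots,\pm ce_r$ for some $c>0$. If $r=2$, then $\Gamma_j$ interchanges the two root lines.
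\item[(C)] $Y=A_2$, $R$ has type $G_2$ on $E_j$, and the lines of $\Psi'$ in $E_j$ are the conjugates of $\mathbb{R}\om_1$.
\end{itemize}
\end{lem}

\begin{proof}
We work in $E_j$. If $\Psi'$ is empty, then $R$ acts as the Weyl group of $Y$, so (A) holds.

Suppose that two lines of $\Psi'$ are not orthogonal. Their span contains at least three lines of $\Psi'$, so it contains a root by Lemma \ref{l:line}(i). The reflection lines of $R$ in this plane thus have a proper invariant subset of size at least $3$, which forces type $G_2$. So $\Psi'$ is one class of three lines, and the other class contains a root line. As $\Gamma_j$ is transitive on the six chambers defined by $\Psi'$, it contains a rotation of order $3$. Hence (C) holds.

Otherwise $\Psi'$ consists of pairwise orthogonal lines $\mathbb{R}e_1,\dots,\mathbb{R}e_r$, with the $e_i$ of equal length, and these span $E_j$. Then $R$ acts by signed permutations, so the roots lie on the lines $\mathbb{R}(e_i\pm e_k)$. Since $R$ is irreducible and is generated by $\WW$ and sign changes, $\WW$ is transitive on $\Psi'$. It follows that $Y$ has root system $A_{r-1}$ or $D_r$. If $r\geqs2$, a Weyl group of type $A_{r-1}$ fixes some, but not all, of the $2^r$ orthants. This is impossible, because it is normalized by the transitive group $\Gamma_j$. For $r=2$, the same transitivity interchanges the root lines. So (B) holds.
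\end{proof}

\subsection{The summands}

A \emph{summand} of $W$ is a nontrivial irreducible submodule, except that for a component $D_1$ we count the sum of its two weight spaces as one summand. For $B_r$ and $D_r$, let $e_1$ be the highest weight of $\nat$.

\begin{prop}\label{p:sum}
Case {\rm (C)} does not occur, and every summand is a Frobenius twist of one of the following:
\begin{itemize}
\item[(i)] $L(\theta)$, where $\theta$ is a dominant root of a simple factor of $X$;
\item[(ii)] $L(2e_1)$ for a simple factor $B_r$, with $r\geqs1$ and $p\ne2,3$;
\item[(iii)] $\nat$ for a component $D_r$, or $L(2e_1)$ for a component $D_r$ with $r\geqs2$ and $p\ne2$.
\end{itemize}
A component of type {\rm (A)} has no summand as in (iii), and one of type {\rm (B)} has exactly one. Moreover, $W$ is the orthogonal sum of $W_0=C_W(X)$ and the summands.
\end{prop}

\begin{proof}
Let $U$ be a summand with highest weight $\delta$. We may ignore components $D_1$.

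First assume that $\delta$ is on a root line. By Lemma \ref{l:line}(ii), either (i) holds, or $\delta=2q\theta$ with $p\ne2,3$. In the latter case, $L(2\theta)$ has the same set of weights as in characteristic $0$ \cite{Premet}.

Suppose that a root $\beta$ of the same length as $\theta$ makes an angle $\pi/3$ with it. Then $\theta+\beta$ is a weight of $L(2\theta)$, so $R$ has type $G_2$ on this component and $Y=G_2$ or $A_2$. If $Y=G_2$ and $\theta$ is long, then $\theta+\beta$ is three times a root, contrary to Lemma \ref{l:line}(ii). Otherwise $U$ has $18$ nonzero weights, so $\chi_U$ has degree $512$. Up to the factor $q$, the dominant vertices are $3\om_1+\om_2$ for $G_2$, and $6\om_1+3\om_2$, $3\om_1+6\om_2$ for $A_2$. Their Weyl modules have dimensions $448$ and $154$, $154$. This contradicts Lemma \ref{l:her}(i).

So there is no such $\beta$, which means that $\theta$ is short in $B_r$ ($r\geqs1$) or long in $C_r$ ($r\geqs2$). In the second case $L(2\theta)=L(4\om_1)$ has the weight $2\om_1+\om_2$, which is on no root line. Hence (ii) holds.

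Now assume that $\delta$ is on a line of $\Psi'$. In case (C), $U=L(c\om_i)$ is not self-dual, so $W$ has a non-degenerate submodule $U\oplus U^*$. Its spin module $\Lambda(U)$ has a trivial composition factor. This contradicts Lemma \ref{l:her}(i), as $0$ is not a vertex. The modules in (i) and (ii) have all their weights on root lines, so (C) cannot occur.

In case (B), $\delta=ce_1$. The only possible weights on the segment from $ce_1$ to $ce_2$ are its ends and its midpoint. By (F2), the $\mathrm{SL}_2$-module $L(c)$ has dimension at most $3$. So $c=q$, or $c=2q$ with $p\ne2$, which gives (iii).

Finally, the summands are self-dual, and Lemma \ref{l:line}(ii) shows that no two of them share a nonzero weight. The remaining assertions follow.
\end{proof}

If $p=2$ and $Y$ has type $B_r$, $C_r$ or $F_4$, or if $p=3$ and $Y=G_2$, then there is a \emph{special isogeny} from $Y$ to a group of dual type. For $\theta$ long, $L(\theta)$ is then the pullback of the module whose highest weight is the dominant short root.

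\begin{prop}\label{p:small}
Let $U$ be a summand with $\dim U^T\leqs2$. Then, up to Frobenius twists and special isogenies, $U$ appears in Table \ref{t:sum}. For each row of the table, $\chi_U$ is the sum of the characters of the listed modules $L(\nu)$.
\end{prop}

\begin{table}[ht]
\small
$$\begin{array}{llclll}\hline
\text{Group} & U & \dim U^T & \text{Dominant vertices }\nu & \dim L(\nu) & \text{Conditions}\\ \hline
D_r & \nat & 0 & \text{the two half-spin weights} & 2^{r-1} & \\
B_r & \nat & 1-\delta_{p,2} & \om_r & 2^r & \\
A_1 & L(4) & 1 & 3 & 4 & p\ne2,3\\
A_1^2 & L(2,2) & 1 & (3,1),\ (1,3) & 8 & p\ne2,3\\
A_2 & L(\om_1+\om_2) & 2 & \rho & 8 & p\ne3\\
B_2 & L(2\om_2) & 2 & \rho & 16 & p\ne2,5\\
B_2 & L(2\om_1) & 2 & \om_1+3\om_2 & 64 & p\ne2,3,5,7\\
G_2 & L(\om_2) & 2 & \rho & 64 & p\ne3,7\\
C_3 & L(\om_2) & 2 & \om_1+\om_2 & 64 & p\ne3,7\\
F_4 & L(\om_4) & 2 & \om_3+\om_4 & 4096 & p\ne3,7,13\\
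A_3 & L(\om_1+\om_3) & 2 & \rho & 64 & p=2\\
C_4 & L(\om_2) & 2 & \rho-\om_4 & 4096 & p=2\\
D_4 & L(\om_2) & 2 & \rho & 4096 & p=2\\
A_3 & L(2\om_2) & 2 & \rho+2\om_1,\ \rho+2\om_3 & 256 & p\ne2,3,5,7\\ \hline
\end{array}$$
\caption{Summands with $\dim U^T\leqs2$. Here $r\geqs1$ and $\rho=\sum_i\om_i$.}\label{t:sum}
\end{table}

\begin{proof}
The zero weight multiplicities of the modules in Proposition \ref{p:sum} are well known (see \cite{Lubeck}). If $\theta$ is short, or the group is simply laced, the multiplicity in $L(\theta)$ is the rank over $K$ of the Cartan matrix of the simple roots with the same length as $\theta$. If $\theta$ is long in a group with two root lengths and there is no special isogeny, it is the rank of the group. In $L(2e_1)$ it is $r$ for $B_r$ and $r-1$ for $D_r$, reduced by $1$ when $p$ divides $2r+1$ or $r$, respectively.

So $U$ is one of the modules in the table (with $p=2$ where this is stated), or $L(\om_1)$ for $G_2$, or $L(2\om_1)$ for $B_3$ with $p=7$. If $U$ has $2h$ nonzero weights, Lemma \ref{l:her}(i) requires $\sum_\nu\dim L(\nu)=2^h$. Conversely, this equality implies the formula for $\chi_U$.

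The equality fails for $L(\om_1)$ of $G_2$, where $\nu=\om_1$ and $2^h=8$. For $B_3$ we have $\nu=\om_1+\om_2+3\om_3$, whose Weyl module has dimension $2^h=4096$. This module is reducible when $p=7$, because the Weyl module of highest weight $\om_1+3\om_2$ for the Levi subgroup $B_2$ is reducible. In the remaining cases, the conditions on $p$ are read from \cite{Lubeck} and (F3). For the three rows with $p=2$ one uses the Steinberg module, which is $L(\rho-\om_4)\otimes L(\om_4)$ in type $C_4$.
\end{proof}

If $p=2$, the image of $B_r$ on $\nat$ is the full symplectic group, which preserves no quadratic form. So this summand cannot occur when $W$ is orthogonal, and we deduce the following.

\begin{lem}\label{l:nozero}
If $W$ is uniform and orthogonal with $W^T=0$, then the image of $X$ is $\prod_U\SO(U)$, the product being over the summands.
\end{lem}

\section{Proof of Theorem \ref{t:main}, Part I}\label{s:one}

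Assume Hypothesis \ref{hyp}, with $V|_H$ irreducible, and put $X=H^0$. In this section we suppose that $G=B_n$ or $W^T\ne0$, and we show that (a) or (b) holds. The character of $V$ is a multiple of $\chi_W$, so Lemma \ref{l:ss} shows that $W$ is uniform, with $\Gamma=N_H(T)/C_H(T)$. The group $H$ permutes the summands. Call a summand $U$ \emph{rigid} if $N_U$ stabilizes a singular $1$-space of $U^T$.

\begin{lem}\label{l:rigid}
Let $U$ be a summand and $z=\dim U^T$. Then $U$ is rigid in each of the following cases:
\begin{itemize}
\item[(i)] $W$ is symplectic and $z>0$;
\item[(ii)] $z\geqs3$;
\item[(iii)] $z=2$ and $U$ is not a twist of $L(\om_1+\om_2)$ for $A_2$.
\end{itemize}
\end{lem}

\begin{proof}
By Schur's lemma, $N_U$ acts on $U^T$, modulo scalars, through the graph automorphisms that fix the highest weight of $U$. Unless $U$ is a twist of $L(\om_2)$ for $D_4$, these form a group of order at most $2$. So $N_U$ acts by scalars on a subspace of dimension at least $z/2$.

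In the excepted case, $U^T$ is spanned by the images of the simple coroots $h_1,\dots,h_4$ in the Lie algebra. If $p\ne2$, the graph automorphisms fix $h_2$ and $h_1+h_3+h_4$. If $p=2$, then $z=2$ and $h_1,h_3,h_4$ have the same image, so they act trivially. Every $2$-space contains a singular $1$-space, so (i) and (ii) follow.

For (iii), it remains to see that the graph automorphism is trivial on $U^T$ in the two $A_3$ rows of Table \ref{t:sum}. In the first, $h_1$ and $h_3$ have the same image. In the second, $U$ is a section of the symmetric square of the natural $D_3$-module. For a hyperbolic basis $x_i,y_i$, its zero weight space comes from the products $x_iy_i$, and these are fixed by the reflection $x_3\leftrightarrow y_3$.
\end{proof}

\begin{prop}
If some summand is rigid, then Theorem \ref{t:main}(b) holds, with blocks of one of the types {\rm E3--E9}.
\end{prop}

\begin{proof}
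Let $U$ be rigid, with $H$-images $U_1,\dots,U_k$, and put $z=\dim U^T$. Then $z\geqs2$, as $U^T$ is non-degenerate. The $N$-images of an $N_U$-invariant singular $1$-space span a totally singular subspace $F$ of dimension $k$. By Lemma \ref{l:sing}, $G=D_n$ and
$$kz\leqs\dim W^T=2k\leqs4 .$$
So $z=2$, $k\leqs2$ and $W^T=\bigoplus_iU_i^T$. Since $F$ is maximal totally singular in $W^T$, the group $N$ acts inside $\SO(W^T)$, and therefore also inside $\SO((W^T)^\perp)$.

We claim that $\Psi'$ is empty. Otherwise there is a weight $\mu$ on a line of $\Psi'$ such that $\mu^\perp$ meets the interior of the dominant Weyl chamber. By Lemma \ref{l:line}(i), the two sides of a general point of this intersection give dominant vertices $\lambda$ and $\lambda-\mu$. The subspaces $W(\lambda)$ and $W(\lambda-\mu)$ meet in codimension $1$, so they are not conjugate under $\SO((W^T)^\perp)$. This contradicts the transitivity of $N$ on $\Omega$.

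The claim rules out the first and last rows of Table \ref{t:sum}. In particular, every summand has a zero weight, so $W=U_1\perp\dots\perp U_k$, and $U$ gives one of the blocks E3--E9. The highest weight of $U$ is fixed by all automorphisms of its component, so distinct $U_i$ belong to distinct components.

Finally, suppose that $k=p=2$. The only scalar isometry is $1$, so $N_U$ is trivial on $U^T$. Then $N$ fixes a nonzero vector of $F$, contrary to Lemma \ref{l:sing}.
\end{proof}

\begin{prop}
If no summand is rigid, then either Theorem \ref{t:main}(a) holds, or (b) holds with blocks of type {\rm E2}.
\end{prop}

\begin{proof}
By Lemma \ref{l:rigid}, only the first five rows of Table \ref{t:sum} occur, and the fifth does not occur if $W$ is symplectic. We have already noted that the second does not occur if $(G,p)=(D_n,2)$. Let $Y$ be a component.

If $Y$ is of type (B) with $r\ne2$, then it has a single summand and gives a block G1. If $Y=B_r$ with $r\geqs2$, then its summands are distinct twists of $\nat$, which gives G2. If $Y=C_r$ with $r\geqs3$, then $p=2$ and its action factors through the special isogeny, so again we obtain G2.

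Suppose $Y=A_1$ or $A_1^2$. By Lemma \ref{l:her}(ii) and (F3), two summands on which the same simple factor acts nontrivially have different twists. For $A_1^2$, the set of summands is invariant under interchanging the factors, by Lemma \ref{l:comp}. With Proposition \ref{p:sum}, this gives G1, G3 or G4.

It remains to consider the components $A_2$. First let $p=2$, and suppose that they have $k\geqs2$ summands in total. In each of these, the graph automorphism acts on the zero weight space as a transvection, so its fixed space is a non-singular $1$-space. The sum of these $1$-spaces is totally isotropic, and its singular vectors form an $N$-invariant subspace of dimension $k-1$. Since $\dim W^T\geqs2k$, this contradicts Lemma \ref{l:sing}.

Now let $p\ne2$, and suppose that a component $Y=A_2$ has two summands $M_1,M_2$. Their twists differ, so $p\geqs5$ and $N_H(Y)$ stabilizes both. The group induced by $N_H(Y)$ on $M_1\perp M_2$ lies in the group generated by $Y$, the scalars $\pm1$ on each $M_i$, and a graph automorphism. All of these have determinant $1$. So Lemma \ref{l:or} applies to $M_1\perp M_2$ and gives (b), with blocks E2. If there is no such component, then (a) holds.
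\end{proof}

\section{Proof of Theorem \ref{t:main}, Part II}\label{s:two}

We continue to assume that $V|_H$ is irreducible, but now $G=D_n$ and $W^T=0$. Choose a decomposition $W=W_1\perp\dots\perp W_t$ normalized by $H$, with $t$ maximal. If $t=1$, then $H=G$ or Theorem \ref{t:prim} applies, so let $t\geqs2$.

Each $W_i$ is $X$-invariant and has even dimension $2k_i$. Let $H_i\leqs\mathrm{O}(W_i)$ be the group induced by the stabilizer of $W_i$. By the maximality of $t$, it normalizes no proper orthogonal decomposition of $W_i$. Writing $S_i^\pm=S^\pm(W_i)$, we have
$$V=\bigoplus_{\ep\in\EE}S_\ep,\qquad S_\ep=S_1^{\ep_1}\otimes\dots\otimes S_t^{\ep_t},$$
where $\EE$ is the set of sign vectors with a prescribed product. The group $H$ permutes the $S_\ep$ transitively.

\begin{lem}\label{l:onto}
For each $i$, the group $X$ induces $\SO(W_i)$ on $W_i$.
\end{lem}

\begin{proof}
First we show that $H_i\cap\SO(W_i)$ is irreducible on both $S_i^+$ and $S_i^-$. By Schur's lemma, each element of $H$ induces maps between the modules $S_j^\pm$, unique up to scalars, whose tensor products give its action on the $S_\ep$. The stabilizer of $S_i^+$ induces $H_i\cap\SO(W_i)$. Suppose that it preserves a proper nonzero subspace of $S_i^+$, and translate this subspace to every module in the $H$-orbit of $S_i^+$. Replacing those tensor factors by the translates gives a proper nonzero $H$-submodule of $V$, a contradiction. The same applies to $S_i^-$.

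If $H_i\not\leqs\SO(W_i)$, it follows that $W_i$ is uniform for $H_i^0$. This also holds if $k_i$ is odd, since then $S_i^-$ is dual to $S_i^+$ and we may adjoin $-1$ to $\Gamma$. In both cases, Lemma \ref{l:nozero} and the maximality of $t$ give $H_i^0=\SO(W_i)$.

So assume that $H_i\leqs\SO(W_i)$ and $k_i$ is even. By Lemma \ref{l:or} we have $t=2$ and $n=2k_i$, so $k_i\geqs4$. If $k_i>4$, then Theorem \ref{t:prim} gives $H_i=\SO(W_i)$, because $H_i$ is irreducible on both half-spin modules.

Let $k_i=4$. By \cite[Theorem 1]{LS} and \cite{Lubeck}, a proper positive-dimensional closed subgroup of $\SO_8$ that normalizes no proper orthogonal decomposition lies in one of the following: a parabolic subgroup, $\GL_4.2$, $\Sp_2\otimes\Sp_4$, an irreducible $\Spin_7$, the stabilizer of a non-singular $1$-space, or the normalizer of $A_2$ acting on its adjoint module. The first four are reducible on at least one half-spin module, by triality. The last two have a zero weight on $W_i$. Hence $H_i=\SO_8$.
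\end{proof}

Choose the inner product on $E$ to be $N_H(T)$-invariant. Let $\sigma_i\pm\tau_i$ be the highest weights of the irreducible $X$-modules $S_i^\pm$. Then $\tau_i\ne0$, the weight $\sigma=\sum_i\sigma_i$ is fixed by $N$, and the weights $\lambda_\ep=\sigma+\sum_i\ep_i\tau_i$ ($\ep\in\EE$) lie in $\Omega$. All elements of $\Omega$ have the same length, so each $S_\ep$ is irreducible for $X$, by (F1).

Say that distinct indices $i,j$ are \emph{linked} if $(\tau_i,\tau_j)\ne0$.

\begin{lem}\label{l:link}
\begin{itemize}
\item[(i)] If $k_i\geqs2$, then $i$ and $j$ are linked if and only if some simple factor of $X$ acts nontrivially on both $W_i$ and $W_j$. In particular, linked indices always satisfy $k_i=k_j$.
\item[(ii)] A simple factor $Y$ of $X$ acts with different Frobenius twists on the various $W_i$ on which it is nontrivial. In particular, $N_H(Y)$ stabilizes each of these $W_i$.
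\end{itemize}
\end{lem}

\begin{proof}
(i) The weight $\tau_i$ lies in the span of the roots of the factors acting on $W_i$, which gives one implication. Conversely, suppose there is a common factor, so $k_i=k_j=k$. If $k\geqs3$ and $k\ne4$, then $\tau_i$ and $\tau_j$ are parallel. If $k=4$, they are parallel to sides of the equilateral triangle with vertices $\om_1,\om_3,\om_4$. If $k=2$, each has the form $(q\om-q'\om')/2$, where $\om,\om'$ are the fundamental weights of two distinct factors $A_1$. In every case $(\tau_i,\tau_j)\ne0$.

(ii) Suppose that $Y$ is nontrivial on $W_i$ and $W_j$. We can choose $\ep\in\EE$ with $Y$ nontrivial on both $S_i^{\ep_i}$ and $S_j^{\ep_j}$. Indeed, this is automatic unless $k_i=k_j=2$, in which case $t\geqs3$ because $n\geqs5$. The tensor product of these two modules is irreducible for $Y$, so the twists differ by (F3).
\end{proof}

\begin{prop}
Either $\overline{X}=\prod_i\SO(W_i)$, so Theorem \ref{t:main}(a) holds, or (b) holds with blocks of type {\rm E1}.
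\end{prop}

\begin{proof}
If no indices are linked, then each simple factor of $X$ acts on a single $W_i$, and the weights $\tau_i$ with $k_i=1$ are linearly independent. So $\overline{X}=\prod_i\SO(W_i)$. Now assume that $1$ and $2$ are linked. The function
$$|\lambda_\ep-\sigma|^2=\sum_i|\tau_i|^2+2\sum_{i<j}\ep_i\ep_j(\tau_i,\tau_j)$$
is constant on $\EE$. The functions $1$ and $\ep_i\ep_j$ ($i<j$) are linearly independent on $\EE$ unless $t\in\{2,4\}$. So $t=2$ or $4$. If $t=4$, the only relations are $\ep_1\ep_2=\pm\ep_3\ep_4$ and its two analogues, so a pair is linked if and only if its complement is linked.

Suppose $t=2$. Then $X$ is simple of type $D_k$ with $k\geqs3$, and $H$ stabilizes $W_1$ and $W_2$ by Lemma \ref{l:link}(ii). An element interchanging the two summands $S_\ep$ induces an outer automorphism of $X$ that preserves both $W_i$. So the $W_i$ are distinct Frobenius twists of the same natural module, even when $k=4$. This is a block E1.

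Suppose $t=4$, and assume first that the graph of linked pairs is connected. Then all $k_i$ are equal to some $k\geqs2$. By Lemma \ref{l:link}(ii), the elements of $H$ that induce inner automorphisms of $X$ act trivially on $\EE$. If $k\geqs3$, then $X$ is simple, so these elements form a subgroup of index at most $6$. If $k=2$, regard the factors $A_1$ as the vertices of a connected graph whose four edges are the $W_i$. An element fixing a vertex fixes the edges at that vertex, and hence fixes all the vertices. So the index is at most $5$. Both bounds contradict the transitivity of $H$ on the $8$ elements of $\EE$.

So the only linked pairs are $\{1,2\}$ and $\{3,4\}$. Since $|\ep_1\tau_1+\ep_2\tau_2|$ is not constant on $\EE$, the group $H$ interchanges them, and again all $k_i$ are equal to some $k\geqs2$. By Lemma \ref{l:or}, some element of $H$ stabilizes $W_1$ and acts outside $\SO(W_1)$. It also stabilizes $W_2$. If $k\geqs3$, we conclude as before that $W_1\perp W_2$ is a block E1. If $k=2$, this element interchanges the two factors acting on $W_1$. So both act on $W_2$, and they have equal twists on $W_1$ and equal twists on $W_2$. This is again a block E1, and $W_3\perp W_4$ is an $H$-conjugate of it.
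\end{proof}

This proves that the conditions in Theorem \ref{t:main} are necessary.

\section{The irreducibility criterion and existence}\label{s:exist}

\begin{proof}[Proof of Theorem \ref{t:crit}]
In case (c), $V|_X$ is semisimple and multiplicity-free by Theorem \ref{t:prim}, so irreducibility is equivalent to (i).

In cases (a) and (b), $\chi_W$ is the product of the characters $\chi_U$ of the summands displayed in the blocks, and these are given by Table \ref{t:sum}. By (F3), every tensor product $\bigotimes_UL(\nu_U)$ is irreducible, and different choices of the $\nu_U$ give different modules. This justifies the description of $\Omega$ in the introduction.

If $G=D_n$ and $W^T=0$, then $V=\bigoplus_\ep S_\ep$ as in Section \ref{s:two}. This is again a multiplicity-free sum of irreducible $X$-modules, and the result follows. Otherwise there is no block E1, so each block has at most one summand with two dominant vertices. The elements of $\Omega$ are then conjugate under graph automorphisms of the $Y_j$ (inversion, for $D_1$). They have equal length for a suitable inner product, and Lemma \ref{l:crit} applies.
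\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{t:main}]
We must construct $H$ for each listed group $X$. In case (c), take $H=N_G(X)$.

\emph{Case (a).} Let $J_j$ be the normalizer of $\overline{Y}_j$ in $I(U_j)$, so $J_j^0=\overline{Y}_j$. Define a finite subgroup $J_0$ of $I(W_0)$ as follows. If $p\ne2$, it is the group of all sign changes of an orthogonal basis. If $p=2$, it is the symplectic group, or the full orthogonal group of plus type, over $\mathbb{F}_4$. Put $J=J_0\times J_1\times\dots\times J_s$, and let $H$ be the preimage in $G$ of $J\cap I(W)^0$.

Each orientation can be reversed separately by an element of $J$. This gives (i) when $W$ is symplectic. It also gives (i) when $W$ is orthogonal and $W^T=0$, since only even numbers of reversals are needed.

Next let $p\ne2$ and $W^T\ne0$. Consider the elements of $J_0$, the scalars $\pm1$ on the summands, and the graph automorphisms of the blocks G5. They fix all the orientations. The graph automorphism of $A_2$ acts as a reflection on the zero weight space of $L(\om_1+\om_2)$, so together these elements induce all sign changes of an orthogonal basis of $W^T$. Each has the same determinant on $W$ as on $W^T$. We can therefore correct the determinant of any reversal, so (i) holds. Moreover, $A$ contains all the even sign changes. Their preimages span the even Clifford algebra of $W^T$, so (ii) holds.

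Now let $p=2$ and $W^T\ne0$. If $W$ is symplectic, then $W^T=W_0$ and $A=J_0$ is irreducible on the spin module, by \cite{St}. Suppose $W$ is orthogonal. A reflection in $J_0$, or the graph automorphism of a block G5, lies outside $\SO(W)$ and fixes all orientations. So (i) holds. If there is no block G5, then $A$ contains $J_0\cap\SO(W_0)$, which is irreducible on both half-spin modules for $W_0$. If there is one, then either $W_0=0$ and $\dim V_\lambda=1$, or $A\cong J_0$ acts irreducibly on $V_\lambda\cong S(W_0)$. So (ii) holds, and $V|_H$ is irreducible by Theorem \ref{t:crit}.

\emph{Case (b).} Let $(Y,U)$ be the block, and let $J$ be the normalizer of the image of $Y$ in $\Spin(U)$. We claim that $J$ is irreducible on both $S^+(U)$ and $S^-(U)$. For E3--E9, this already holds for $Y$, by Table \ref{t:sum}. For E1, each half-spin module is the sum of two non-isomorphic irreducible $Y$-modules, and these are interchanged by a simultaneous reflection in the two summands. For E2, all even sign changes are induced on the $4$-space $U^T$, so Theorem \ref{t:crit} applies. This proves the claim, and we take $H=J$ if there is one block.

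Suppose that there are two blocks $U_1,U_2$. The $J$-modules $S^\pm(U)$ are not isomorphic: they are distinguished by the centre of $\Spin(U)$ if $p\ne2$, and by their highest weights in type E1. Let $H$ be generated by the two copies of $J$ and a lift of the involution interchanging $U_1$ and $U_2$, which lies in $\SO(W)$ since $\dim U$ is even. The half-spin module
$$\big(S^+(U_1)\otimes S^-(U_2)\big)\oplus\big(S^-(U_1)\otimes S^+(U_2)\big)$$
is the sum of two non-isomorphic irreducible modules for $J\times J$, and $H$ interchanges them. Hence it is irreducible for $H$.
\end{proof}

\end{document}
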